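\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\yes}{\textsc{yes}\xspace}
\newcommand{\no}{\textsc{no}\xspace}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}
\newcommand{\expcontainment}{\ensuremath{\mathsf{NEXP\subseteq EXP/poly}}\xspace}
\newcommand{\VCon}{\textsc{vector connectivity}\xspace}
\newcommand{\VdCon}{\textsc{vector $d$-connectivity}\xspace}
\newcommand{\Gap}{\textsc{$\varepsilon$-gap vector $d$-connectivity}\xspace}
\newcommand{\Count}{\textsc{vector connectivity count}\xspace}
\newcommand{\Agree}{\textsc{max agreement}\xspace}
\newcommand{\parproblemdef}[4]{\begin{quote}#1\\ \textbf{Instance:} #2\\
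\textbf{Parameter:} #3\\ \textbf{Question:} #4\end{quote}}

\title{On the Necessity of Randomness for Kernelization: Vector Connectivity and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\VCon asks for $k$ vertices of a graph to which every other vertex $v$ can send a prescribed number $\phi(v)$ of disjoint paths. We use this problem to address a general question about preprocessing: Can every randomized polynomial kernelization be made deterministic? We show that the answer is negative.

For constant demands, distinguishing optimum at most $k$ from optimum above $(1+\varepsilon)k$ has a randomized kernel of size polynomial in the treewidth, but no deterministic polynomial compression unless \containment. Behind this is a new lower bound for compositions that tolerate a constant fraction of deviating inputs. We obtain the same separation, without a promise, for verifying a weighted count of solutions. We further give an unconditional gap of $\Oh(k^2)$ against $2^{\Omega(k)}$ for a decidable problem, a separation for a language in \NP unless \expcontainment, and a separation for approximate kernels under Rudich's conjecture.
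\end{abstract}

\section{Introduction}

An instance of \VCon consists of an undirected graph $G=(V,E)$, demands $\phi\colon V\to\N$, and a budget $k$. A set $S\subseteq V$ is a \emph{vector connectivity set}, or \emph{solution}, if each $v\in V\setminus S$ has $\phi(v)$ paths to $S$ that are disjoint except for $v$. The task is to decide whether the minimum size $\opt$ of a solution is at most $k$. In \VdCon the demands are bounded by a constant $d$. Our main example is the following promise version, for a constant $\varepsilon>0$.

\parproblemdef{\Gap}{An instance $(G,\phi,k)$ of \VdCon with $\opt\le k$ or $\opt>(1+\varepsilon)k$, and a tree decomposition of $G$.}{The width $w$ of the decomposition.}{Is $\opt\le k$?}

One may think of estimating how many servers a large, tree-like network needs. A natural approach is to cut the network into pieces and pass a small random sample of them to an exact solver. If random sampling is not available, can some other efficient procedure produce an equally small summary?

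The same question arises for every randomized kernelization. In view of the belief that $\mathsf{P}=\mathsf{BPP}$, one may expect that randomness is only a convenience. We prove that for kernelization this expectation is wrong.

\emph{\textbf{Related work.}}
\VCon was introduced by Boros et al.~\cite{Boros}. Kratsch and Sorge~\cite{KratschSorge} gave a $d$-approximation and a vertex-linear kernel for \VdCon. For unbounded demands they gave a kernelization lower bound and a randomized FPT algorithm based on gammoids.

Randomized representations of gammoids also underlie the kernels of Kratsch and Wahlstr\"om~\cite{KW14,KW20} for \textsc{odd cycle transversal} and other cut problems. Several of these problems recently obtained deterministic kernels~\cite{KoanaKumabe,SFVS}. Similarly, the randomized compression of \textsc{subset sum} by Harnik and Naor~\cite{HarnikNaor} was made deterministic by Etscheid et al.~\cite{Etscheid}, using the weight reduction of Frank and Tardos.

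The standard lower bounds use OR- and AND-compositions~\cite{BDFH,FS,Drucker}; for deterministic compression they are now known under $\NP\ne\mathsf{coNP}$~\cite{NPcoNP}. Such compositions cannot separate the two kinds of kernels, because they exclude bounded-error compressions as well~\cite{Drucker}. Witteveen et al.~\cite{Witteveen} separate several deterministic notions of kernelization unconditionally. Outside of parameterized complexity, Applebaum et al.~\cite{AASY} derive incompressible functions from hardness for nondeterministic circuits, and Ilango et al.~\cite{ILW} give evidence that range avoidance needs randomness. We are not aware of an earlier separation between randomized and deterministic polynomial kernels.

\emph{\textbf{Our results.}}
For $d\ge6$ and small $\varepsilon$, we prove that \Gap has a randomized polynomial kernel, but no deterministic polynomial compression unless \containment (Theorem~\ref{thm:gap}). The kernel samples pieces of the graph and then applies the kernel of Kratsch and Sorge (Sec.~\ref{sec:treewidth}). The lower bound rests on a general tool, Theorem~\ref{thm:tool} in Sec.~\ref{sec:tool}: Under the same assumption, no efficient deterministic summary of many instances of an \NP-hard problem can distinguish ``all are \no'' from ``99 percent are \yes''. A randomized summary simply keeps one random instance.

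The phenomenon is not tied to promises. In Sec.~\ref{sec:count} we consider the problem of verifying the total weight of all vector connectivity sets, parameterized by the number of vertices. It has a randomized quadratic compression for integer weights and a randomized polynomial kernel for weights in $\Ftwo[z]$. Neither version has a deterministic polynomial compression unless \containment (Theorem~\ref{thm:count}). So, in contrast to \textsc{subset sum}, reduction modulo a random prime has no deterministic substitute here.

The same argument gives two further separations in Sec.~\ref{sec:general}. There is a decidable problem with a randomized kernel of size $\Oh(k^2)$ whose deterministic compressions have size $2^{\Omega(k)}$; this needs no assumption (Theorem~\ref{thm:unconditional}). There is also a language in \NP that separates the two notions unless \expcontainment (Theorem~\ref{thm:np}). Finally, in Sec.~\ref{sec:lossy} we treat approximate kernels, where solutions have to be lifted. Under a conjecture of Rudich~\cite{Rudich}, a constraint satisfaction problem with randomized ratio $1+\varepsilon$ admits no deterministic ratio below the trivial value $2$ (Theorem~\ref{thm:lossy}).

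One case is not settled: We have no example that is an \NP-complete language without a promise. The counting problems are unlikely to be in \NP, and the languages of Sec.~\ref{sec:general} are constructed for the purpose.

\emph{\textbf{Why advice does not help.}}
A randomized decision algorithm can be repeated until its error on inputs of length $N$ is below $2^{-N}$, and then one choice of coins works for all of these inputs. A kernelization cannot evaluate the outcomes of its repetitions. It has to write them down, and it has room for only $k^{\Oh(1)}$ of them. Our results show that this obstacle is real. Except for Theorem~\ref{thm:np}, the lower bounds hold even for compressions computed by polynomial-size circuits, and hence for randomized compressions with error below $2^{-N}$.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and $N(X)$ denotes the open neighborhood of a vertex set $X$. Logarithms are to base two.

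A \emph{compression of size $s$} for a parameterized problem is a polynomial-time algorithm that maps each instance with parameter $k$ to a string of length at most $s(k)$, such that the instance is \yes if and only if the string lies in some fixed language. It is a \emph{kernel} if the output is an instance of the same problem, with the parameter written in unary. A \emph{randomized} compression obeys the size bound always and is correct with probability at least $2/3$. A \emph{non-uniform} compression is deterministic and is computed by polynomial-size circuits; this includes ordinary deterministic compressions. For promise problems, only inputs that satisfy the promise matter, and a correct output of a kernel satisfies the promise too.

A \emph{nondeterministic circuit} has additional inputs and accepts if some assignment to them makes it output $1$. The statement \containment is equivalent to the existence of polynomial-size nondeterministic circuits for unsatisfiability. We use Hoeffding's inequality in the following form: The mean of $r$ independent random variables with values in $[0,q]$ exceeds its expectation by $\delta$ or more with probability at most $\exp(-2r\delta^2/q^2)$, and likewise in the other direction.

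\begin{proposition}[Kratsch and Sorge~\cite{KratschSorge}]\label{prop:ks}
For each fixed $d$, \VdCon has a polynomial-time $d$-approximation and a deterministic kernel with $\Oh(k)$ vertices.
\end{proposition}

We encode set systems by a local variant of the gadget from the lower bound in~\cite{KratschSorge}. Let $\F$ be a family of nonempty subsets of $U$. The graph $G(\F)$ has the vertices of $U$ and two vertices $y_F,y'_F$ for each $F\in\F$. The vertex $y_F$ is adjacent to $y'_F$, to the elements of $F$, and to $y_{F'}$ for every other set $F'\in\F$ that meets $F$. Let $\delta_F$ be the number of these sets $F'$. We give demand $0$ to the elements of $U$, demand $2$ to $y'_F$, and demand $\delta_F+2$ to $y_F$.

\begin{lemma}\label{lem:gadget}
A set $S$ is a solution for $G(\F)$ if and only if, for every $F\in\F$, it contains $y'_F$ and meets $F\cup\{y_F\}$.
\end{lemma}

\begin{proof}
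The vertex $y'_F$ has one neighbor, and the set $F\cup\{y_F\}$ has $\delta_F+1$ neighbors. Hence both conditions are necessary. Assume that they hold and that $y_F\notin S$. Pick $u\in S\cap F$. The paths $(y_F,y'_F)$ and $(y_F,u)$, together with the $\delta_F$ paths $(y_F,y_{F'},y'_{F'})$, satisfy the demand of $y_F$.\qed
\end{proof}

\section{A lower bound for gap compositions}\label{sec:tool}

In this section we prove our main tool. As in the argument of Fortnow and Santhanam~\cite{FS}, we cover the \no-instances by polynomially many nondeterministic tests. Their test guesses a tuple that contains the given instance and is compressed to a known string. This is unsound in our setting, since a few \yes-instances in a tuple need not change the output. Instead, we plant \yes-instances for as long as the number of tuples with a fixed output drops slowly. When this is no longer possible, the number of completions tells the two kinds of instances apart.

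To compare such numbers we use the set lower bound protocol of Goldwasser and Sipser~\cite{GS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:hash}
Let $C$ be a circuit with inputs $x\in\{0,1\}^n$ and $w\in\{0,1\}^r$, let $W(x)$ be the number of $w$ with $C(x,w)=1$, and let $\theta>0$. There is a nondeterministic circuit of size polynomial in $n+r+|C|$ that accepts all $x$ with $W(x)\ge3\theta/2$ and rejects all $x$ with $W(x)<\theta$.
\end{lemma}

\begin{proof}
If $\theta\le1$ it suffices to guess $w$, and if $\theta>2^r$ we reject everything. Otherwise let $p=4n+6$, so that $(3/2)^p\ge2^{2n+3}$. Choose $j$ with $2^{n+1}\theta^p\le2^j<2^{n+2}\theta^p$, and let $h\colon\Ftwo^{pr}\to\Ftwo^j$ be a random affine map. The circuit guesses $w_1,\dots,w_p$ with $C(x,w_i)=1$ for all $i$ and $h(w_1,\dots,w_p)=0$.

The expected number of successful guesses is $W(x)^p/2^j$. If $W(x)<\theta$, then this is below $2^{-n-1}$. If $W(x)\ge3\theta/2$, then it is above $2^{n+1}$, and by pairwise independence and Chebyshev's inequality there is no successful guess with probability below $2^{-n-1}$. Hence some $h$ is correct for all $x$.\qed
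\end{proof}

\begin{theorem}\label{thm:tool}
Fix $\eta\in(0,1)$. Let $A,B\subseteq\{0,1\}^n$ be disjoint, and let $f$ be a circuit that maps $t$-tuples of $n$-bit strings to strings. Assume that
\begin{enumerate}
\item $f$ takes at most $2^t$ values on $A^t$, and
\item $f$ takes none of these values on a tuple in $(A\cup B)^t$ that has at most $\eta t$ entries from $A$.
\end{enumerate}
Then a nondeterministic circuit of size polynomial in $n+t+|f|$ accepts all strings in $A$ and rejects all strings in $B$.
\end{theorem}

\begin{proof}
Let $c=2^{-56/\eta}$. We show that for every nonempty $A'\subseteq A$ some nondeterministic circuit of polynomial size rejects all of $B$ and accepts at least a $c/2$ fraction of $A'$. Applying this repeatedly to the strings that are not yet accepted exhausts $A$ in $\Oh(n/c)$ rounds, and the disjunction of these circuits proves the theorem.

\emph{Notation.}
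For each position $i\in\{1,\dots,t\}$ we will fix a list $x_{i,1},\dots,x_{i,L}$ of strings from $A'$. A \emph{pattern} consists of a value $y\in f(A^t)$, a set $I$ of \emph{free} positions, and a string from $B$ for each position outside $I$. An index vector $(\ell_i)_{i\in I}\in\{1,\dots,L\}^I$ completes the pattern to a tuple, by putting $x_{i,\ell_i}$ in position $i$. The vector is \emph{good} if $f$ maps this tuple to $y$. Let $M$ be the number of good vectors.

For $i\in I$ and $x\in\{0,1\}^n$, let $W_i(x)$ be the number of index vectors for $I\setminus\{i\}$ that give the value $y$ when $x$ is put in position $i$. Then
\begin{equation}\label{eq:sum}
M=\sum_{\ell=1}^{L}W_i(x_{i,\ell}).
\end{equation}
Note that the function $W_i$ does not depend on the $i$th list.

\emph{Choosing the lists.}
Draw all list entries independently and uniformly from $A'$. Consider a pattern, a free position $i$, and an integer $m\in\{1,\dots,L^t\}$, and let $T=\{x\mid W_i(x)\ge3m/(4L)\}$. This set is determined by the lists other than the $i$th. By Hoeffding's inequality, the share of the $i$th list that lies in $T$ exceeds $|T\cap A'|/|A'|$ by $c/2$ or more with probability at most $\exp(-c^2L/2)$.

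There are at most $2^t(2^n+1)^t\,t\,L^t$ choices for the pattern, $i$, and $m$. Take $L=C(nt)^2$ for a sufficiently large constant $C=C(\eta)$. By the union bound we can then fix lists for which none of these deviations occurs.

\emph{Choosing the pattern.}
By the first assumption, some pattern in which all positions are free has $M\ge2^{-t}L^t$. Starting from it, we repeat the following step for as long as possible: If there are $i\in I$ and $b\in B$ with $W_i(b)\ge M/(2L)$, then put $b$ in position $i$ and remove $i$ from $I$. The new value of $M$ is $W_i(b)$, so each step decreases the ratio $M/L^{|I|}$ by a factor of at most two. Thus, at all times,
\begin{equation}\label{eq:dense}
M\ge4^{-t}L^{|I|}.
\end{equation}
In particular there is a good vector. Its tuple has $|I|$ entries from $A$ and the others from $B$, so $|I|>\eta t$ by the second assumption. When the process stops we have
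\begin{equation}\label{eq:sound}
W_i(b)<M/(2L)\qquad\text{for all $i\in I$ and $b\in B$.}
\end{equation}

\emph{Choosing the position.}
For the final pattern let $u=|I|$ and $T_i=\{x\mid W_i(x)\ge3M/(4L)\}$. We claim that for some $i\in I$ at least $cL$ entries of the $i$th list lie in $T_i$. Assume the contrary.

Say that an index vector \emph{hits} $i$ if $x_{i,\ell_i}\in T_i$. In \eqref{eq:sum}, the entries outside $T_i$ contribute at most $3M/4$. Hence a uniformly random good vector hits each $i\in I$ with probability at least $1/4$. Its expected number of hits is therefore at least $u/4$. As it never has more than $u$ hits, at least $M/8$ good vectors have $u/8$ or more hits.

On the other hand, by our assumption and a union bound over the set of positions that are hit, at most $2^uc^{u/8}L^u$ index vectors have that many hits. With \eqref{eq:dense} and $\eta t<u\le t$ we obtain
\[
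2^{-2t}\le8\cdot2^t\cdot c^{\eta t/8}=2^{3-6t},
\]
which is false for all $t\ge1$. This proves the claim.

Take a position $i$ as in the claim. By the choice of the lists, applied with $m=M$, the set $T_i$ contains at least a $c/2$ fraction of $A'$. The function $W_i$ counts the accepted inputs of a polynomial-size circuit, in which the lists and the pattern are hard-wired. Apply Lemma~\ref{lem:hash} with $\theta=M/(2L)$. The resulting circuit accepts all of $T_i$, and by \eqref{eq:sound} it rejects all of $B$.\qed
\end{proof}

\section{Kernelization for parameter treewidth}\label{sec:treewidth}

In this section we prove the separation for \Gap. We begin with the upper bound. The idea of cutting a tree decomposition into pieces with small optimum is used by Hols et al.~\cite{HKP} for approximate Turing kernels. Estimating an optimum from a sample is familiar from sublinear algorithms~\cite{ParnasRon}.

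\begin{lemma}\label{lem:upper}
Fix $d\ge2$ and $\varepsilon\in(0,1]$. A randomized polynomial-time algorithm maps each instance of \Gap to an instance of \VdCon with $\Oh((w+1)^3)$ vertices that has the same answer with probability at least $2/3$.
\end{lemma}

\begin{proof}
Whenever the answer is known, we return a constant-size instance. Compute a solution $S_0$ with $|S_0|\le d\cdot\opt$ by Proposition~\ref{prop:ks}. We may assume $k<|S_0|\le dk$, since otherwise the answer is known. Let $q=\lceil8d(w+1)/\varepsilon\rceil$.

\emph{Pieces.}
Root the decomposition tree, and charge each vertex of $S_0$ to the highest node whose bag contains it. Process the nodes bottom-up, and mark a node if, within its subtree, its component of unmarked nodes carries more than $q$ charges. This marks at most $|S_0|/q$ nodes. Then close the set of marked nodes under lowest common ancestors, which at most doubles its size. Now each component of unmarked nodes carries at most $q$ charges. It has at most two marked neighbors, one above and one below, since the lowest common ancestor of two marked neighbors below would lie in the component.

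Let $Z$ be the union of the marked bags. We have
\[
|Z|\le2dk(w+1)/q\le\varepsilon k/4.
\]
For each component of unmarked nodes, the vertices outside $Z$ that occur in its bags form a \emph{piece} $W$. The pieces partition $V\setminus Z$, and each contains at most $q$ vertices of $S_0$. The set $N(W)$ lies in the at most two adjacent marked bags, so $N(W)\subseteq Z$ and $|N(W)|\le2(w+1)$.

Let $\omega(W)$ be the minimum size of a set $X\subseteq W$ such that $X\cup N(W)$ satisfies the demands of all vertices of $W$ in $G[W\cup N(W)]$. If $S$ is a solution for $(G,\phi)$, then $S\cap W$ is such a set, since paths can be cut off at their first vertex in $N(W)$. Conversely, $Z$ together with such sets for all pieces is a solution. Writing $\Omega=\sum_W\omega(W)$, we get
\[
\omega(W)\le|S_0\cap W|\le q\qquad\text{and}\qquad\Omega\le\opt\le\Omega+\varepsilon k/4.
\]
So $\Omega\le k$ for a \yes-instance, and $\Omega>(1+3\varepsilon/4)k$ for a \no-instance.

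\emph{Sampling.}
Only pieces that meet $S_0$ contribute to $\Omega$. Let $m\le dk$ be their number; if $m=0$ then the answer is \yes. Draw $r=\lceil(4dq/\varepsilon)^2\rceil$ of them independently and uniformly, say $W_1,\dots,W_r$. By Hoeffding's inequality, with probability at least $1-2e^{-2}>0.7$ the mean of the values $\omega(W_i)$ is within $\varepsilon/(4d)$ of $\Omega/m$. In this event $m$ times the mean is within $\varepsilon k/4$ of $\Omega$, and the instance is \yes if and only if
\begin{equation}\label{eq:test}
\sum_{i=1}^r\omega(W_i)\le K,\qquad\text{where }K=\min\bigl\{rq,\ \lfloor r(1+\varepsilon/2)k/m\rfloor\bigr\}.
\end{equation}

\emph{Output.}
For each $i$ take a separate copy of $G[W_i\cup N(W_i)]$. Give each vertex of $N(W_i)$ demand $0$ and a new pendant neighbor of demand $2$. The pendant vertices belong to every solution. A path that ends in $N(W_i)$ extends to a pendant vertex, and a path that leaves $W_i$ can be cut off in $N(W_i)$. Hence this copy has optimum $\omega(W_i)+|N(W_i)|$.

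The disjoint union of the copies, with budget $K+\sum_i|N(W_i)|$, is therefore \yes if and only if \eqref{eq:test} holds. The budget is at most $r(q+2w+2)=\Oh((w+1)^3)$. We finish by applying the kernel of Proposition~\ref{prop:ks}.\qed
\end{proof}

For the lower bound we need hardness with a gap. We use the following consequence of a theorem of Berman and Karpinski~\cite{BK}, where $\tau$ denotes the vertex cover number: For some $\gamma_0\in(0,1)$ it is \NP-hard, given a graph $H$ of maximum degree three and $k_0\ge1$, to distinguish $\tau(H)\le k_0$ from $\tau(H)>(1+\gamma_0)k_0$.

\begin{lemma}\label{lem:hard}
Let $\gamma=\gamma_0/4$ and $d\ge6$. For instances of \VdCon with $k\ge1$ and $\opt\le2k$, it is \NP-hard to distinguish $\opt\le k$ from $\opt>(1+\gamma)k$.
\end{lemma}

\begin{proof}
Let $(H,k_0)$ be as above and let $e=|E(H)|$. If $e>3k_0$ then $\tau(H)>k_0$, and we replace the instance by two disjoint edges with $k_0=1$. So assume $e\le3k_0$.

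Take $G(\F)$ for $\F=E(H)$, and let $k=e+k_0\le4k_0$. An edge meets at most four others, so all demands are at most $6$. In the condition of Lemma~\ref{lem:gadget}, a vertex $y_F$ can be exchanged for an endpoint of $F$. Hence $\opt=e+\tau(H)\le2e\le2k$. If $\tau(H)\le k_0$ then $\opt\le k$. If $\tau(H)>(1+\gamma_0)k_0$ then $\opt>k+\gamma_0k_0\ge(1+\gamma)k$.\qed
\end{proof}

\begin{theorem}\label{thm:gap}
There is $\varepsilon_0>0$ such that for all $d\ge6$ and $0<\varepsilon\le\varepsilon_0$, \Gap has a randomized polynomial kernel, but no deterministic polynomial compression, not even a non-uniform one, unless \containment.
\end{theorem}

\begin{proof}
Let $\varepsilon_0=\eta=\gamma/4$. For the kernel, apply Lemma~\ref{lem:upper}. Since \VdCon is in \NP, Lemma~\ref{lem:hard} turns the result into an equivalent instance of polynomial size that satisfies the promise. We equip it with the tree decomposition that has a single bag.

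Now assume a non-uniform compression whose size is bounded by a non-decreasing polynomial $s$. Encode the instances of Lemma~\ref{lem:hard} with unary budgets, and fix a length $n$ and a budget $k\le n$. Let $A$ be the set of those instances of length $n$ and budget $k$ that have $(1+\gamma)k<\opt\le2k$, and let $B$ be the set of those with $\opt\le k$. Let $t=s(n)+1$.

Given $t$ instances from $A\cup B$, form their disjoint union with budget $K=\lfloor(1+\eta)tk\rfloor$. One bag per instance gives a tree decomposition of width at most $n$. If all $t$ instances are in $A$, then the optimum of the union exceeds
\[
(1+\gamma)tk\ge(1+\varepsilon)(1+\eta)tk\ge(1+\varepsilon)K.
\]
If at most $\eta t$ of them are in $A$, then the optimum is at most $tk+\eta tk$, and hence at most $K$. So the promise holds in both cases, and the answers differ.

Let $f$ form this union and compress it. It has fewer than $2^t$ possible outputs, so Theorem~\ref{thm:tool} applies. We obtain a nondeterministic circuit of size polynomial in $n$ that accepts $A$ and rejects $B$. Combining these circuits over all $n$ and $k$ with the reduction of Lemma~\ref{lem:hard} gives polynomial-size nondeterministic circuits for unsatisfiability.\qed
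\end{proof}

\section{Counting with large weights}\label{sec:count}

We now turn to problems without a promise. Let $R$ be $\N$ or $\Ftwo[z]$. Numbers are written in binary and polynomials as lists of all their coefficients; the \emph{length} of an element is the length of this encoding. For a family $\cS$ of subsets of $V$ and weights $a,b\in R^V$, let
\[
Z_{\cS}(a,b)=\sum_{S\in\cS}\ \prod_{v\in S}a_v\prod_{v\in V\setminus S}b_v.
\]

\parproblemdef{\Count over $R$}{A graph $G=(V,E)$, demands $\phi\colon V\to\{0,\dots,|V|\}$, weights $a,b\in R^V$, and $\rho\in R$.}{$n=|V|$.}{Is $Z_{\cS}(a,b)=\rho$, where $\cS$ is the family of all solutions for $(G,\phi)$?}

Over $\N$, this verifies the exact probability that all demands are met when each vertex $v$ independently hosts a server with probability $a_v/(a_v+b_v)$. Over $\Ftwo[z]$, the exponents can be read as the costs of the options that are available at a vertex. The problem then verifies, for each total cost, the parity of the number of placements with that cost.

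We first record that a single graph per size suffices to count satisfying assignments modulo two.

\begin{lemma}\label{lem:universal}
For each $h$ one can construct a graph $G_h$ with demands, in time polynomial in $h$, with the following property. Given a 3-CNF formula $\psi$ on $h$ variables, one can compute in polynomial time weights $a,b$ with values in $\{0,1\}$ such that $Z_{\cS}(a,b)$ is congruent modulo $2$ to the number of satisfying assignments of $\psi$. Here $\cS$ is the family of solutions for $G_h$.
\end{lemma}

\begin{proof}
For each variable $x$ take elements $x,\bar x,m_x$ and the three sets $\{x,\bar x\}$, $\{x,m_x\}$, $\{\bar x,m_x\}$. For each possible clause $C$ of at most three literals take an element $s_C$ and the set $C\cup\{s_C\}$. Let $\F$ be the resulting family and $G_h=G(\F)$.

The weight pair $(a_v,b_v)=(0,1)$ forbids the vertex $v$, and $(1,0)$ forces it. We forbid all vertices $y_F$ and force all vertices $y'_F$. We forbid $s_C$ if $C$ occurs in $\psi$, and force it otherwise. All other vertices get $(1,1)$. By Lemma~\ref{lem:gadget}, $Z_{\cS}(a,b)$ counts the sets of literals and elements $m_x$ that meet the clauses of $\psi$ and the three sets of each variable.

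If such a set contains both literals of some variable, then toggling $m_x$ for the first such variable $x$ gives another one. So these sets come in pairs. Each remaining set contains exactly one literal per variable and hence all elements $m_x$. These sets correspond to the satisfying assignments.\qed
\end{proof}

The upper bounds use standard fingerprints (cf.~\cite{HarnikNaor}). If $D\ne0$ is an integer with $|D|\le2^M$, then $D$ has at most $M$ prime divisors, whereas there are at least $10M$ primes up to $(10M)^2$. By repeated sampling we can therefore find, in time polynomial in $\log M$, a prime of at most this size that divides $D$ with probability below $1/3$. We call it a \emph{random prime for $M$}.

\begin{lemma}\label{lem:countupper}
\Count has a randomized compression of size $\Oh(n^2)$ over $\N$, and a randomized polynomial kernel over $\Ftwo[z]$.
\end{lemma}

\begin{proof}
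If the input has length at least $2^n$, then we solve it in polynomial time, testing each vertex set by flow computations. Assume that it is shorter, and let $D=Z_{\cS}(a,b)-\rho$.

Over $\N$ we have $|D|\le2^M$ for $M=2^{n+1}$. Choose a random prime $p$ for $M$, and output $G$, $\phi$, $p$, and the residues of $a$, $b$, $\rho$ modulo $p$. The target language asks whether $D\equiv0\pmod p$.

Over $\Ftwo[z]$ the degree of $D$ is below $2^n$. Construct the field $K$ with $2^{n+2}$ elements in polynomial time~\cite{Shoup}. For $j=1,2,3$ choose independently a uniform $\alpha_j\in K$ and a uniform $\Ftwo$-linear map $\lambda_j\colon K\to\Ftwo$, and let $\beta_j=\lambda_j(D(\alpha_j))$. If $D=0$ then all $\beta_j$ vanish. Otherwise each equals $1$ with probability at least $\frac34\cdot\frac12$, so all vanish with probability at most $(5/8)^3<1/3$.

Evaluate the weights and $\rho$ at $\alpha_j$, and build a circuit $C_j$ of size $n^{\Oh(1)}$ whose input consists of a bit and a set $S\subseteq V$. It accepts $(0,S)$ if $S$ is a solution and $\lambda_j$ maps the term of $S$ in $Z_{\cS}(a,b)(\alpha_j)$ to $1$. It accepts $(1,\emptyset)$ if $\lambda_j(\rho(\alpha_j))=0$. It accepts nothing else. The number of accepted inputs is $1+\beta_j$ modulo $2$.

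The conjunction of $C_1,C_2,C_3$ on disjoint inputs thus has an odd number of satisfying assignments if and only if all $\beta_j$ vanish. One variable per gate turns it into a 3-CNF formula with the same number of satisfying assignments. We apply Lemma~\ref{lem:universal} and set $\rho=1$.\qed
\end{proof}

The lower bound is a co-nondeterministic composition in the sense of~\cite{DvM,Kratsch14}. It merges many claims about one polynomial into a single claim, much as Lund et al.~\cite{LFKN} do by interpolation. The value in the merged claim cannot be computed efficiently, but it can be guessed.

Fix any family $\cS$ of subsets of an $n$-element set. A triple $(a,b,\rho)$ is \emph{true} if $Z_{\cS}(a,b)=\rho$. It is \emph{small} if all weights are $0$ or $1$ and, in addition, $\rho\le2^n$ over $\N$ or $\rho\in\{0,1\}$ over $\Ftwo[z]$. There are exactly $4^n$ true small triples.

Given $t\ge1$, let $\Lambda=2nt(n+t)$ and choose moduli $q_1,\dots,q_t$ as follows. Over $\N$ take the first $t$ primes above $2^n$; then $q_i\le2^{n+i}$ by Bertrand's postulate. Over $\Ftwo[z]$ let $q_i$ be irreducible of degree $i$. A \emph{merge} of $t$ small triples $(a^i,b^i,\rho^i)$ is a triple $(a,b,\rho)$ such that
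\[
(a,b,\rho)\equiv(a^i,b^i,\rho^i)\pmod{q_i}\qquad\text{for all $i$,}
\]
the weights are least residues modulo $q_1\cdots q_t$, and $\rho$ has length at most $\Lambda$. By the Chinese remainder theorem, the weights of a merge exist, are unique, and have length at most $t(n+t)$.

\begin{lemma}\label{lem:merge}
Let $f$ map the triples with entries of length at most $\Lambda$ to strings of length less than $t$, and assume that no true triple has the same image as a false one. Then there is a set $Y$ of at most $2n+1$ strings such that a small triple is true if and only if it is one of $t$ small triples that have a merge with image in $Y$.
\end{lemma}

\begin{proof}
For the weights $a,b$ of a merge we have $Z_{\cS}(a,b)\equiv Z_{\cS}(a^i,b^i)\pmod{q_i}$, and $Z_{\cS}(a,b)$ has length at most $n+nt(n+t)\le\Lambda$. Hence any $t$ true small triples have exactly one true merge. Conversely, if a merge is true, then $\rho^i\equiv Z_{\cS}(a^i,b^i)\pmod{q_i}$ for all $i$. Both sides are least residues, so all $t$ triples are true.

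We build $Y$ by the covering argument of~\cite{FS}. Let $A'$ be the set of true small triples that are not yet covered. Assign to each tuple in $(A')^t$ the image of its true merge. Some string $y$ is assigned to at least $(|A'|/2)^t$ tuples, so these tuples have at least $|A'|/2$ different entries. Add $y$ to $Y$ and regard these entries as covered. After at most $2n+1$ rounds all true small triples are covered.

All strings in $Y$ are images of true triples. Hence every merge with image in $Y$ is true, and so are the triples that it merges.\qed
\end{proof}

The last step fails for the compressions of Lemma~\ref{lem:countupper}, as it must. Once the prime is known, one can guess a wrong value $\rho$ that has the right residue.

\begin{theorem}\label{thm:count}
\Count has a randomized polynomial compression over $\N$ and a randomized polynomial kernel over $\Ftwo[z]$. Unless \containment, neither version has a deterministic polynomial compression, not even a non-uniform one.
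\end{theorem}

\begin{proof}
The upper bounds are Lemma~\ref{lem:countupper}. Assume a non-uniform compression of polynomial size $s$. Let $n$ be the number of vertices of $G_h$, let $\cS$ be its family of solutions, and let $t=s(n)+1$. Apply Lemma~\ref{lem:merge} to the compression, restricted to instances with graph $G_h$.

With $Y$ and the moduli hard-wired, a nondeterministic circuit of size polynomial in $h$ recognizes the true small triples: It guesses $t$ small triples and a merge, checks the congruences, and runs the compression. By Lemma~\ref{lem:universal}, the 3-CNF formulas with an even number of satisfying assignments then have polynomial-size nondeterministic circuits.

The randomized reduction of Valiant and Vazirani~\cite{VV} maps unsatisfiable formulas to unsatisfiable 3-CNF formulas, and satisfiable formulas to uniquely satisfiable ones with inverse polynomial probability. For each input length we can fix polynomially many outcomes of its coins such that at least one succeeds for each satisfiable formula. A formula is then unsatisfiable if and only if all its images have an even number of satisfying assignments. Hence \containment.\qed
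\end{proof}

\section{An unconditional separation and a separation in NP}\label{sec:general}

Lemma~\ref{lem:merge} applies to any set family. In this section we use it for families that are harder than the family of vector connectivity sets. We identify subsets of $\{1,\dots,n\}$ with $n$-bit strings and work over $\N$. Observe that $x\in\cS$ if and only if the small triple with $a=x$, $b=\mathbf1-x$, and $\rho=1$ is true. Congruence modulo $0$ means equality, and ill-formed instances are \no.

\begin{theorem}\label{thm:unconditional}
There is a decidable parameterized problem that has a randomized kernel of size $\Oh(k^2)$, while each of its deterministic compressions, even a non-uniform one, has size $2^{\Omega(k)}$.
\end{theorem}

\begin{proof}
Let $\cS_n$ be the lexicographically first subset of $\{0,1\}^n$ of maximum nondeterministic circuit complexity. It can be computed by exhaustive search. There are only $2^{\Oh(g\log g)}$ circuits with $g\ge n$ gates, so for large $n$ the set $\cS_n$ needs more than $2^{n/2}$ gates.

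An instance consists of the parameter $n$, a modulus $0\le q<2^{4n+9}$, and a triple $(a,b,\rho)$ with entries of length at most $2^n$. It asks whether $Z_{\cS_n}(a,b)\equiv\rho\pmod q$.

The two sides differ by at most $2^M$ for $M=2^{2n+1}$. If $q=0$, then the kernel replaces $q$ by a random prime for $M$, which is below $2^{4n+9}$. In either case it then reduces all entries modulo $q$. The result has $\Oh(n^2)$ bits.

Consider a non-uniform compression of size $s$, and let $t=s(n)+1$. Suppose that $t\le2^{\delta n}$ for some constant $\delta<1/2$ and some large $n$. Then $\Lambda\le2^n$, so Lemma~\ref{lem:merge} applies to the instances with $q=0$. It yields a nondeterministic circuit for $\cS_n$ of size $(nt)^{C}$, where $C$ depends only on the compression. For $\delta<1/(2C)$ and large $n$ this is a contradiction.\qed
\end{proof}

To move into \NP we pad the instances. The point is that the guesses in Lemma~\ref{lem:merge} remain short, even when the compression runs for exponential time. By $\mathsf{EXP/poly}$ we mean time $2^{n^{\Oh(1)}}$ with polynomial advice.

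\begin{theorem}\label{thm:np}
There is a language in \NP with two parameterizations such that the first has a randomized polynomial compression and the second has a randomized polynomial kernel. Unless \expcontainment, the first has no deterministic polynomial compression and the second has no deterministic polynomial kernel.
\end{theorem}

\begin{proof}
Take an $\mathsf{NEXP}$-complete language in $\mathsf{NTIME}(2^n)$, and let $\cS_n$ be its set of strings of length $n$. An instance consists of a number $n$, a padding of length $N\ge2^n$, numbers $0\le c\le2^n$ and $0\le q<2^{4n+9}$, and a triple $(a,b,\rho)$ with entries of length at most $\min\{2^n,\log N\}$. It is \yes if
\[
|\cS_n|>c,\qquad\text{or}\qquad|\cS_n|=c\ \text{ and }\ Z_{\cS_n}(a,b)\equiv\rho\pmod q.
\]
The first parameter is $n$ and the second is $2^n$.

\emph{Membership in \NP.}
Guess a subfamily of $\cS_n$ together with witnesses for its members; this takes time polynomial in $N$. Accept if the displayed condition holds for the subfamily. If $|\cS_n|>c$, then the whole family is accepted. If $|\cS_n|\le c$, then no proper subfamily is accepted. So the procedure is correct.

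\emph{Upper bounds.}
Instances with $n\le4$ are solved directly. For $n\ge5$, choose the modulus and reduce the entries as in Theorem~\ref{thm:unconditional}, and replace $N$ by $2^{4n+9}$. The result is well-formed and has size polynomial in $2^n$. With $N$ written in binary it has size $\Oh(n^2)$.

\emph{Lower bounds.}
A well-formed instance of size $2^{\Oh(n)}$ is described by $\Oh(n^2)$ bits if its padding length is written in binary. So a deterministic polynomial kernel for the second parameter gives a deterministic polynomial compression for the first. Assume such a compression, of size $s$, and let $t=s(n)+1$.

For large $n$ we have $\Lambda\le2^n$. Apply Lemma~\ref{lem:merge} to the instances with $c=|\cS_n|$, $q=0$, and $N=2^\Lambda$. Given $c$ and $Y$ as advice, we decide membership in $\cS_n$ by trying all $t$-tuples of small triples and all their merges. There are $2^{n^{\Oh(1)}}$ of them, and each run of the compression takes time $2^{n^{\Oh(1)}}$. Hence \expcontainment.\qed
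\end{proof}

The statement about kernels uses that the output belongs to the same, heavily padded, language. It does not carry over to an \NP-complete language.

\section{Approximate kernelization}\label{sec:lossy}

Following Lokshtanov et al.~\cite{LPRS}, an \emph{$\alpha$-approximate polynomial kernel} consists of two polynomial-time algorithms. The first reduces an instance to one of size $k^{\Oh(1)}$. The second, given both instances, lifts each $c$-approximate solution of the reduced instance to a $c\alpha$-approximate solution of the original one. In a randomized kernel this guarantee has to hold with probability at least $2/3$ over the reduction.

An instance of \Agree consists of Boolean circuits $C_1,\dots,C_t$ on the same $k$ variables, each with at most $k$ gates. The parameter is $k$. We seek an assignment $w$ and a bit $\beta$ that maximize the number of indices $i$ with $C_i(w)=\beta$. Every $w$ achieves $t/2$ with the better choice of $\beta$, so ratio $2$ is trivial.

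Rudich~\cite{Rudich} conjectured that there are no $\mathsf{NP/poly}$-natural proofs against $\mathsf{P/poly}$. We use the following form: There are no sets $\mathcal P_\ell$ of truth tables of $\ell$-variate Boolean functions that have nondeterministic circuits of size $2^{\Oh(\ell)}$, contain at least half of all tables for large $\ell$, and contain only functions of circuit complexity $\ell^{\omega(1)}$.

\begin{theorem}\label{thm:lossy}
\Agree has a randomized $(1+\varepsilon)$-approximate polynomial kernel for every $\varepsilon\in(0,1]$. If Rudich's conjecture holds, then for no $\alpha<2$ does it have a deterministic $\alpha$-approximate polynomial kernel, not even a non-uniform one.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $\delta=\varepsilon/12$ and sample $\Oh(k/\delta^2)$ of the circuits. By Hoeffding's inequality, with probability at least $2/3$ each of the $2^{k+1}$ solutions has the same relative value on the sample as on the input, up to an additive $\delta$. To lift a solution, keep $w$ and choose the better bit.

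Let $v\ge1/2$ be the optimal relative value of the input, and consider a $c$-approximate solution of the sample. For $c\ge2$ there is nothing to show. For $c<2$ the lifted solution has relative value at least
\[
\frac{v-\delta}{c}-\delta\ \ge\ \frac{v-3\delta}{c}\ \ge\ \frac{(1-\varepsilon/2)v}{c}\ \ge\ \frac{v}{(1+\varepsilon)c}.
\]

\emph{Lower bound.}
Assume a non-uniform kernel with $\alpha<2$, and choose $\delta>0$ with $\alpha(1/2+\delta)<1-\delta$. Let $t=2^\ell$ and $g=\lceil2^{\sqrt\ell}\rceil$. Take a universal circuit $U(w,x)$ of size $g^{\Oh(1)}$ such that each function of $x\in\{0,1\}^\ell$ with a circuit of at most $g$ gates equals $U(w,\cdot)$ for some $w$. For a truth table $T\in\{0,1\}^t$, let $I_T$ be the instance with the $t$ circuits $C_x(w)=U(w,x)\oplus T(x)$. Its parameter is $k=g^{\Oh(1)}$. Hence both $k$ and the size bound $m$ of the reduced instance are $o(t)$.

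By Hoeffding's inequality and a union bound over all solutions, for large $\ell$ at least half of the tables $T$ give an optimum of at most $(1/2+\delta)t$. So some reduced instance $J$ arises from at least $2^{t-m-2}$ of these tables. Fix an optimal solution of $J$. Let $\mathcal T$ contain the tables $T$ for which $I_T$ reduces to $J$ and this solution lifts to one of value at most $(1/2+\delta)t$.

The set $\mathcal T$ has circuits of size $t^{\Oh(1)}$ and density at least $2^{-m-2}$. For $T\in\mathcal T$ the optimum of $I_T$ is at most $\alpha(1/2+\delta)t<(1-\delta)t$. Thus $T$ has Hamming distance more than $\delta t$ from each function with a circuit of at most $g$ gates.

Let $\mathcal P_\ell$ contain the tables within distance $\delta t$ of $\mathcal T$. This set has nondeterministic circuits of size $2^{\Oh(\ell)}$, and its members need more than $g$ gates. Let $\mu$ be the expected distance of a uniformly random table from $\mathcal T$. Changing one bit changes the distance by at most one, so by McDiarmid's inequality the distance is zero with probability at most $\exp(-2\mu^2/t)$. Hence $\mu\le\sqrt{t(m+2)}=o(t)$. By Markov's inequality, $\mathcal P_\ell$ contains at least half of all tables for large $\ell$. This contradicts the conjecture.\qed
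\end{proof}

\section{Conclusion}

We have shown that randomized polynomial kernels cannot be derandomized in general. For a gap version and a counting version of \VCon this holds under the usual assumption for kernelization lower bounds, and for a suitable decidable problem it holds unconditionally. Both sampling and fingerprinting can thus be indispensable in preprocessing, whether or not $\mathsf{P}=\mathsf{BPP}$. Derandomizations such as those in~\cite{Etscheid,KoanaKumabe} cannot be instances of a theorem that covers all parameterized problems.

It remains open whether some \NP-complete language has a randomized polynomial kernel and no deterministic one. It would also be interesting to base Theorem~\ref{thm:lossy} on a worst-case assumption.

\end{document}
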